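\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{euscript}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Adj}{\mathbb{B}}
\newcommand{\AdjG}{\mathbb{B}^G}
\newcommand{\Comp}{\mathbb{K}}
\newcommand{\KET}[1]{{\lvert#1\mathclose{\rangle\!\rangle}}}
\newcommand{\BRA}[1]{{\mathopen{\langle\!\langle}#1\rvert}}
\newcommand{\braket}[2]{{\langle#1\mid#2\rangle}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\si}{{\mathrm{si}}}
\newcommand{\ID}{\mathrm{id}}
\newcommand{\defeq}{\mathrel{:=}}
\newcommand{\Cred}{C^\ast_{\mathrm{r}}}
\newcommand{\E}{\EuScript{E}}
\newcommand{\F}{\EuScript{F}}
\newcommand{\EL}{\EuScript{L}}
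\newcommand{\RC}{\EuScript{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Hilbert modules over reduced crossed products]{A short proof of Meyer's
classification of Hilbert modules over reduced crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We simplify the proof of Meyer's theorem that Hilbert modules over a reduced
  crossed product $\Cred(G,B)$ correspond to pairs $(E,R)$ of an equivariant
  Hilbert $B$-module and a dense, complete, relatively continuous subspace.
  The locally compact group~$G$ and the $C^\ast$-algebra~$B$ are arbitrary.

  The main step is to recover~$R$ from the associated Hilbert module.  We do
  this by smoothing the error of a first approximation instead of the element
  to be approximated.  No approximate identity for the convolution algebra or
  the crossed product is needed.  The argument applies to all complete
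  subspaces, whether relatively continuous or not.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let a locally compact group~$G$ act on a $C^\ast$-algebra~$B$.  If~$G$ is not
compact, there may be no fixed points besides~$0$, even if the action comes
from a proper action on a space.  Rieffel's generalized fixed point
algebras~\cite{rieffel} are a substitute.  Meyer~\cite{meyer:fixed} obtains
them as algebras of compact operators on Hilbert modules over the reduced
crossed product $\Cred(G,B)$.  His main theorem says that the data entering
this construction classify the Hilbert modules over $\Cred(G,B)$.  We give a
more elementary proof of that theorem.

The data are an equivariant Hilbert $B$-module~$\E$ and a subspace
$\RC\subseteq\E$ of \emph{square-integrable} elements.  Such an element~$\xi$
defines an adjointable operator
$$
\KET{\xi}\colon L^2(G,B)\to\E,
\qquad
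f\mapsto\int_G\gamma_g(\xi)\cdot f(g)\,dg.
$$
Thus it has two norms, $\norm{\xi}$ and $\norm{\KET{\xi}}$.  Their sum is
written $\norm{\xi}_\si$.  One asks that~$\RC$ be dense in~$\E$,
\emph{relatively continuous}, and \emph{complete}.  Relative continuity means
that $\KET{\xi}^\ast\KET{\eta}\in\Cred(G,B)$ for $\xi,\eta\in\RC$.
Completeness means that~$\RC$ is closed for $\norm{\cdot}_\si$ and contains
$\KET{\xi}u$ whenever $\xi\in\RC$ and $u\in C_c(G,B)$.  The closure~$\F$ of
$\KET{\RC}$ in the operator norm is then a Hilbert module over $\Cred(G,B)$.
The theorem asserts that $(\E,\RC)\mapsto\F$ is bijective on isomorphism
classes.  Its full statement is Theorem~\ref{the:main} below.

It is easy to recover~$\E$ from~$\F$ as a tensor product.  The difficulty is to
recover~$\RC$, because~$\F$ is defined using only one of the two norms.  Given
a square-integrable~$\xi$ with $\KET{\xi}\in\F$, we must approximate~$\xi$ by
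elements of~$\RC$ in both norms at once.

The approximants in~\cite{meyer:fixed} have the form $\KET{\xi}u$.  They come
from an approximate identity of the convolution algebra, which is supplied by a
lemma of Renault~\cite{renault}.  Convergence in~$\E$ is deduced from an
estimate involving the $I$-norm on $C_c(G,B)$ and a density result
from~\cite{meyer:KKG}.  Convergence in operator norm uses that the same net is
an approximate identity of $\Cred(G,B)$ and that~$\RC$ is relatively
continuous.

We use different approximants.  By assumption, there is $r\in\RC$ for which
$\KET{\xi-r}$ is small.  We keep~$r$ and smooth only the error, that is, we
take
$$
r+\KET{\xi-r}u.
$$
Here~$u$ is a bump function times an element of~$B$, chosen \emph{after}~$r$.
The continuity of the group action makes this expression close to~$\xi$
in~$\E$.  In the operator norm, no convergence has to be proved: the error is
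small already, and smoothing at most doubles it.  Hence all we need to know
about~$u$ as an element of the crossed product is the bound
$\norm{\KET{u}}\le2$.  Renault's lemma, the $I$-norm, the inductive limit
topology, and the module structure of~$\E$ over the convolution algebra drop
out of the proof.  Relative continuity drops out of this step as well, so that
Proposition~\ref{pro:closed} is stronger than the statement it replaces.

The framework is that of~\cite{meyer:fixed}, which takes relative continuity
from Exel~\cite{exel} and credits the case of trivial coefficients to
Connes~\cite{connes}.  Buss~\cite{buss} and Huang~\cite{huang} have extended
Meyer's approach to quantum groups and to twisted actions.  The material of
Section~\ref{sec:si}, the first paragraph of the proof of
Proposition~\ref{pro:closed}, and the formal arguments in
Section~\ref{sec:csi} are also essentially Meyer's.  We prove all of this here
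and assume no result from~\cite{meyer:KKG} or~\cite{meyer:fixed}.  Our
contribution is the approximation described above.  The underlying device, a
uniformly bounded family of operators from which one member is chosen to suit a
given vector, is familiar in Banach space theory.  Rudin's criterion for a sum
of closed subspaces to be closed~\cite{rudin} is a close relative.

\section{Some conventions}
\label{sec:conventions}

We fix a locally compact group~$G$ and a strongly continuous action~$\beta$
of~$G$ on a $C^\ast$-algebra~$B$.  No countability assumptions are made.
Integrals refer to a left Haar measure, and the modular function~$\Delta$
satisfies $d(gk)=\Delta(k)\,dg$ and $d(g^{-1})=\Delta(g)^{-1}\,dg$.

A \emph{Hilbert $B,G$-module} is a Hilbert $B$-module~$\E$ with a strongly
continuous linear action~$\gamma$ of~$G$ such that
$\gamma_g(\xi b)=\gamma_g(\xi)\beta_g(b)$ and
$\braket{\gamma_g\xi}{\gamma_g\eta}=\beta_g(\braket{\xi}{\eta})$.  The
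letters $\E$ and~$\E'$ always denote such modules, and $\AdjG(\E,\E')$ is the
Banach space of equivariant, adjointable operators between them.  We
abbreviate $C_c\defeq C_c(G,B)$ and $\EL\defeq L^2(G,B)$.  Thus~$\EL$ is the
completion of~$C_c$, with
$$
\braket{f_1}{f_2}=\int_G f_1(g)^\ast f_2(g)\,dg,
\qquad
(\gamma_hf)(g)=\beta_h\bigl(f(h^{-1}g)\bigr).
$$

We use two textbook facts about a Hilbert module~$\F$ over a
$C^\ast$-algebra~$D$; see \cite[Chapters 1 and~4]{lance}.
\begin{enumerate}
\item[(H1)] For $x\in\F$ and $\eps>0$, there is $d\in D$ with $\norm{d}\le1$
  and $\norm{x-xd}<\eps$.  One may take
  $d=\braket{x}{x}(\braket{x}{x}+\eps^2)^{-1}$.

\item[(H2)] If~$D$ is a $C^\ast$-algebra of adjointable operators on~$\EL$,
  then the Hausdorff completion of the algebraic tensor product of $\F$
  and~$\EL$ for
  $\braket{x\otimes f_1}{y\otimes f_2}\defeq\braket{f_1}{\braket{x}{y}f_2}$ is
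  a Hilbert $B$-module $\F\otimes_D\EL$, in which $xd\otimes f=x\otimes df$.
  An adjointable operator $t\colon\F\to\F'$ induces an operator $t\otimes\ID$
  with adjoint $t^\ast\otimes\ID$.
\end{enumerate}

\section{Square-integrable elements and the reduced crossed product}
\label{sec:si}

For $\xi,\eta\in\E$ and $f\in C_c$, put
$$
(\BRA{\xi}\eta)(g)\defeq\braket{\gamma_g(\xi)}{\eta},
\qquad
\KET{\xi}f\defeq\int_G\gamma_g(\xi)\cdot f(g)\,dg.
$$
Fix a net of cut-off functions $\chi_i\in C_c(G)$, $0\le\chi_i\le1$, that tends
to~$1$ locally uniformly.  An element~$\xi$ is \emph{square-integrable} iff
$\chi_i\cdot\BRA{\xi}\eta$ converges in~$\EL$ for every $\eta\in\E$.  These
elements form a linear subspace~$\E_\si$.  We only use the definition through
the following reformulation.

\begin{lemma}  \label{lem:si}
  We have $\xi\in\E_\si$ iff\/ $\KET{\xi}$ has an adjointable extension
  $\EL\to\E$.
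\end{lemma}

\begin{proof}
  The~$\chi_i$ act on~$\EL$ as self-adjoint contractions.  They converge
  pointwise to the identity on~$C_c$ and hence on~$\EL$.  The definitions give
  $$
  \braket{f}{\chi_i\cdot\BRA{\xi}\eta}=\braket{\KET{\xi}(\chi_if)}{\eta}
  \qquad\forall\ f\in C_c,\ \eta\in\E.
  $$
  If $\KET{\xi}$ has an adjointable extension~$x$, it follows that
  $\chi_i\cdot\BRA{\xi}\eta=\chi_i\cdot x^\ast\eta\to x^\ast\eta$.
  Conversely, suppose that $S\eta\defeq\lim\chi_i\cdot\BRA{\xi}\eta$ exists for
  all~$\eta$.  Then $\braket{f}{S\eta}=\braket{\KET{\xi}f}{\eta}$ for
  $f\in C_c$.  Hence~$S$ has a closed graph and is bounded.  Taking
  $\eta=\KET{\xi}f$, we get $\norm{\KET{\xi}f}\le\norm{S}\norm{f}$.  So
  $\KET{\xi}$ extends to~$\EL$, with adjoint~$S$.
\end{proof}

We denote the extension by $\KET{\xi}$ as well and its adjoint by $\BRA{\xi}$.
They are equivariant because the Haar measure is left invariant.  We give
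$\E_\si$ the norm
$$
\norm{\xi}_\si\defeq\norm{\xi}+\norm{\KET{\xi}}.
$$
An operator $T\in\AdjG(\E,\E')$ may be moved under the integral that defines
$\KET{\xi}$.  Therefore,
\begin{equation}  \label{eq:natural}
  T\xi\in\E'_\si
  \quad\text{and}\quad
  \KET{T\xi}=T\circ\KET{\xi}
  \qquad\forall\ \xi\in\E_\si.
\end{equation}

The right regular covariant representation of $(B,G)$ on~$\EL$ consists of the
$\ast$-homomorphism~$\pi$ and the strongly continuous unitary
representation~$W$ given by
$$
(\pi(b)f)(g)\defeq\beta_g(b)f(g),
\qquad
(W_kf)(g)\defeq\Delta(k)^{1/2}f(gk).
$$
The \emph{reduced crossed product} $A\defeq\Cred(G,B)\subseteq\AdjG(\EL)$ is
the closure of the $\ast$-algebra of all operators $\int_G\pi(K(k))W_k\,dk$
with $K\in C_c$.  For $u,f\in C_c$, the substitution $h=gk^{-1}$ gives
$$
(\KET{u}f)(g)
=\int_G\beta_h\bigl(u(h^{-1}g)\bigr)f(h)\,dh
=\int_G\bigl(W_k^\ast\,\pi(u(k))f\bigr)(g)\,\Delta(k)^{-1/2}\,dk.
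$$
So $\KET{u}$ is the adjoint of the operator belonging to
$K(k)=\Delta(k)^{-1/2}u(k)^\ast$.  It follows that $C_c\subseteq\EL_\si$ and
\begin{equation}  \label{eq:Cred}
  A=\overline{\KET{C_c}},
  \qquad
  \norm{\KET{u}}\le\int_G\norm{u(k)}\,\Delta(k)^{-1/2}\,dk.
\end{equation}
In particular, $A$ is the same subalgebra of $\AdjG(\EL)$ as
in~\cite{meyer:fixed}.

\section{Complete subspaces}
\label{sec:complete}

\begin{definition}  \label{def:complete}
  A linear subspace $\RC\subseteq\E_\si$ is \emph{complete} iff it is closed
  in~$\E_\si$ for $\norm{\cdot}_\si$ and $\KET{\xi}u\in\RC$ for all
  $\xi\in\RC$, $u\in C_c$.
\end{definition}

In~\cite{meyer:fixed}, the second condition reads $\RC\ast C_c\subseteq\RC$,
where $\xi\ast K\defeq\KET{\xi}\check{K}$ and
$\check{K}(g)\defeq\beta_g(K(g^{-1}))$.  This is the same condition because
$K\mapsto\check{K}$ is its own inverse.

\begin{lemma}  \label{lem:bump}
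  For $\eta\in\E$ and $\eps>0$, there is $u\in C_c$ with
  $\norm{\eta-\KET{\eta}u}\le\eps$ and\/ $\norm{\KET{u}}\le2$.
\end{lemma}

\begin{proof}
  By~(H1), there is $b\in B$ with $\norm{b}\le1$ and
  $\norm{\eta-\eta b}<\eps$.  The conditions
  $\norm{\eta-\gamma_g(\eta)b}<\eps$ and $\Delta(g)^{-1/2}<2$ define an open
  neighborhood of $1\in G$.  Let $\varphi\in C_c(G)$ be supported there, with
  $\varphi\ge0$ and $\int_G\varphi(g)\,dg=1$.  Put $u(g)\defeq\varphi(g)b$.
  Then $\eta-\KET{\eta}u=\int_G\varphi(g)(\eta-\gamma_g(\eta)b)\,dg$ has norm
  at most~$\eps$, and $\norm{\KET{u}}\le2$ by~\eqref{eq:Cred}.
\end{proof}

\begin{proposition}  \label{pro:closed}
  Let $\RC\subseteq\E_\si$ be complete and let~$\F$ be the closure of\/
  $\KET{\RC}$ in $\AdjG(\EL,\E)$.  If $\xi\in\E_\si$ and\/ $\KET{\xi}\in\F$,
  then $\xi\in\RC$.
\end{proposition}

\begin{proof}
  Let $u\in C_c$.  By~\eqref{eq:natural}, evaluation at~$u$ maps
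  $\AdjG(\EL,\E)$ to~$\E_\si$, and $\norm{xu}_\si\le\norm{x}\norm{u}_\si$.  It
  sends $\KET{\RC}$ into the closed subspace~$\RC$.  Hence $xu\in\RC$ for all
  $x\in\F$.

  Given $\eps>0$, choose $r\in\RC$ so that $\eta\defeq\xi-r$ satisfies
  $\norm{\KET{\eta}}\le\eps$.  Then choose~$u$ for $\eta$ and~$\eps$ by
  Lemma~\ref{lem:bump}.  Since $\KET{\eta}\in\F$, the element $r+\KET{\eta}u$
  belongs to~$\RC$.  It differs from~$\xi$ by $\eta-\KET{\eta}u$,
  and~\eqref{eq:natural} gives
  $$
  \norm{\eta-\KET{\eta}u}_\si
  =\norm{\eta-\KET{\eta}u}+\norm{\KET{\eta}-\KET{\eta}\circ\KET{u}}
  \le\eps+3\eps.
  $$
  As~$\RC$ is closed, it contains~$\xi$.
\end{proof}

In this generality, the elements $\KET{\xi}u$ need not approximate~$\xi$, so
the summand~$r$ is essential for the argument.  For example, let
$B=\mathbb{C}$ and let $G=\mathbb{R}$ act on $\E=L^2(\mathbb{R})$ by
$(\gamma_g\xi)(s)=e^{-2\pi igs}\xi(s)$.  Then $\KET{\xi}u=\xi\cdot\hat{u}$ and
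$\norm{\KET{\xi}}=\norm{\xi}_\infty$.  If~$\xi$ is the characteristic function
of $\bigcup_{n\ge1}[n,n+2^{-n}]$, then $\norm{\xi-\KET{\xi}u}_\si\ge1$ for all
$u\in C_c$ because~$\hat{u}$ vanishes at infinity.

\section{Continuously square-integrable Hilbert modules}
\label{sec:csi}

\begin{definition}  \label{def:concrete}
  A closed linear subspace $\F\subseteq\AdjG(\EL,\E)$ is a \emph{concrete
  Hilbert $A$-module} iff $xa\in\F$ and $x^\ast y\in A$ for all $x,y\in\F$,
  $a\in A$.  It is \emph{essential} iff $\F(\EL)$ spans a dense subspace
  of~$\E$.  We put
  $$
  \RC_\F\defeq\{\xi\in\E_\si\mid\KET{\xi}\in\F\}.
  $$
\end{definition}

With the inner product $x^\ast y$, such an~$\F$ is a Hilbert $A$-module in the
usual sense.  Its norm is the operator norm because
$\norm{x^\ast x}=\norm{x}^2$.

\begin{definition}  \label{def:csi}
  For a subset $\RC\subseteq\E_\si$, let $\F(\E,\RC)$ be the closed subspace of
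  $\AdjG(\EL,\E)$ spanned by $\KET{\RC}$ and $\KET{\RC}\circ A$.  The
  subset~$\RC$ is \emph{relatively continuous} iff
  $\BRA{\xi}\circ\KET{\eta}\in A$ for all $\xi,\eta\in\RC$.  The pair
  $(\E,\RC)$ is a \emph{continuously square-integrable Hilbert $B,G$-module}
  iff~$\RC$ is relatively continuous, complete, and dense in~$\E$.  An
  \emph{isomorphism} $(\E,\RC)\to(\E',\RC')$ is an equivariant unitary that
  maps $\RC$ onto~$\RC'$.
\end{definition}

If~$\RC$ is relatively continuous, then $\F(\E,\RC)$ is a concrete Hilbert
$A$-module, as one sees on the spanning elements.  If~$\RC$ is complete, then
$\KET{\RC}\circ\KET{C_c}\subseteq\KET{\RC}$ by~\eqref{eq:natural}.  Together
with~\eqref{eq:Cred}, this gives
\begin{equation}  \label{eq:closure}
  \F(\E,\RC)=\overline{\KET{\RC}}
  \qquad\text{for complete~$\RC$.}
\end{equation}

\begin{theorem}[Meyer]  \label{the:main}
  Let $A=\Cred(G,B)$.
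  \begin{enumerate}[(i)]
  \item For every Hilbert $B,G$-module~$\E$, the maps $\F\mapsto\RC_\F$ and
    $\RC\mapsto\F(\E,\RC)$ are mutually inverse bijections between the concrete
    Hilbert $A$-modules in $\AdjG(\EL,\E)$ and the complete, relatively
    continuous subspaces of~$\E$.

  \item Under these bijections, the essential modules correspond exactly to the
    dense subspaces.

  \item The assignment $(\E,\RC)\mapsto\F(\E,\RC)$ induces a bijection from the
    isomorphism classes of continuously square-integrable Hilbert
    $B,G$-modules onto the isomorphism classes of Hilbert $A$-modules.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (i) If~$\RC$ is complete and relatively continuous, then
  $\RC_{\F(\E,\RC)}=\RC$ by~\eqref{eq:closure} and
  Proposition~\ref{pro:closed}.

  Now let~$\F$ be a concrete Hilbert $A$-module.  By its definition, $\RC_\F$
  is a closed, relatively continuous subspace of~$\E_\si$.  For $x\in\F$ and
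  $u\in C_c$, we have $\KET{xu}=x\circ\KET{u}\in\F$.  Thus
  $\F(C_c)\subseteq\RC_\F$, which implies that $\RC_\F$ is complete.  The
  operators $x\circ\KET{u}$ are dense in~$\F$ by (H1) and~\eqref{eq:Cred}.
  Hence $\F(\E,\RC_\F)=\F$.

  (ii) We have just seen that $\F(C_c)\subseteq\RC_\F$.  By
  Lemma~\ref{lem:bump}, every element of $\RC_\F$ is a limit in~$\E$ of
  elements of $\F(C_c)$.  So the closure of $\RC_\F$ in~$\E$ equals the closed
  linear span of $\F(\EL)$.

  (iii) An isomorphism $U\colon(\E,\RC)\to(\E',\RC')$ yields a unitary
  $x\mapsto U\circ x$ from $\F(\E,\RC)$ onto $\F(\E',\RC')$
  by~\eqref{eq:natural}.  So the map on isomorphism classes is well-defined.

  To prove injectivity, let~$t$ be a unitary from $\F\defeq\F(\E,\RC)$ onto
  $\F'\defeq\F(\E',\RC')$.  Then
  $$
  \braket{t(x)f_1}{t(y)f_2}=\braket{f_1}{x^\ast yf_2}=\braket{xf_1}{yf_2}
  \qquad\forall\ x,y\in\F,\ f_1,f_2\in\EL.
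  $$
  Both modules are essential by~(ii).  Hence $xf\mapsto t(x)f$ extends to a
  unitary $U\colon\E\to\E'$, which is equivariant because $x$ and $t(x)$ are.
  We have $U\circ\F=\F'$.  By~\eqref{eq:natural} and~(i), $U$ maps
  $\RC=\RC_\F$ onto $\RC_{\F'}=\RC'$.

  To prove surjectivity, let~$\F$ be any Hilbert $A$-module.  Since~$A$
  consists of equivariant operators, $\ID\otimes\gamma$ makes
  $\E\defeq\F\otimes_A\EL$ a Hilbert $B,G$-module.  For $x\in\F$, the map
  $T_xf\defeq x\otimes f$ is equivariant and has norm at most $\norm{x}$.
  Define $S_x(y\otimes f)\defeq\braket{x}{y}f$ on the algebraic tensor product.
  Then $\braket{T_xf}{\zeta}=\braket{f}{S_x\zeta}$, and $f=S_x\zeta$ gives
  $\norm{S_x\zeta}\le\norm{x}\norm{\zeta}$.  So~$S_x$ extends to an adjoint
  of~$T_x$.  Since $T_{xa}=T_x\circ a$ and $T_x^\ast T_y=\braket{x}{y}$, the
  map $x\mapsto T_x$ identifies~$\F$ with a concrete Hilbert $A$-module in
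  $\AdjG(\EL,\E)$, which is essential by construction.  By (i) and~(ii),
  $(\E,\RC_\F)$ is continuously square-integrable and $\F(\E,\RC_\F)=\F$.
\end{proof}

The explicit form of the inverse construction and the description of the
generalized fixed point algebra in~\cite{meyer:fixed} follow quickly.  The
\emph{completion} of a subset of~$\E_\si$ is the intersection of the complete
subspaces that contain it.

\begin{corollary}  \label{cor:completion}
  A relatively continuous subset $\RC\subseteq\E$ has completion
  $\RC_{\F(\E,\RC)}$.  For a Hilbert $A$-module~$\F$, the tensors $x\otimes u$
  with $x\in\F$, $u\in C_c$ span a dense, relatively continuous
  subspace~$\RC^0$ of $\E\defeq\F\otimes_A\EL$.  It satisfies
  $\F(\E,\RC^0)\cong\F$ and has completion~$\RC_\F$.
\end{corollary}

\begin{proof}
  The subspace $\RC_{\F(\E,\RC)}$ is complete and contains~$\RC$.  If
  $\RC'\supseteq\RC$ is complete, then
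  $\F(\E,\RC)\subseteq\overline{\KET{\RC'}}$ by~\eqref{eq:closure}, so that
  $\RC_{\F(\E,\RC)}\subseteq\RC'$ by Proposition~\ref{pro:closed}.  For the
  remaining claims, identify $x\in\F$ with~$T_x$.  Then~$\RC^0$ is the span of
  $\F(C_c)$ and hence dense in~$\E$.  We saw in the proof of~(i) that
  $\KET{\F(C_c)}$ is a dense subset of~$\F$.  Thus~$\RC^0$ is relatively
  continuous and $\F(\E,\RC^0)=\F$.
\end{proof}

Let $(\E,\RC)$ and $(\E',\RC')$ be continuously square-integrable.  A
\emph{morphism} between them is an operator $T\in\AdjG(\E,\E')$ with
$T(\RC)\subseteq\RC'$ and $T^\ast(\RC')\subseteq\RC$.  The operators
$\KET{\xi}\BRA{\eta}$ with $\xi,\eta\in\RC$ span a subspace of $\AdjG(\E)$,
whose closure is the \emph{generalized fixed point algebra} $\Fix(\E,\RC)$.

\begin{corollary}  \label{cor:category}
  Put $\F\defeq\F(\E,\RC)$ and $\F'\defeq\F(\E',\RC')$.  Sending~$T$ to the map
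  $x\mapsto T\circ x$ is a bijection from the morphisms
  $(\E,\RC)\to(\E',\RC')$ onto the adjointable operators $\F\to\F'$.  Thus the
  assignment in Theorem~\ref{the:main}.(iii) is an equivalence of categories.
  It identifies $\Fix(\E,\RC)$ with the $C^\ast$-algebra $\Comp(\F)$ of compact
  operators on~$\F$.
\end{corollary}

\begin{proof}
  By \eqref{eq:natural}, \eqref{eq:closure}, and Theorem~\ref{the:main}.(i),
  $T\in\AdjG(\E,\E')$ is a morphism iff $T\circ\F\subseteq\F'$ and
  $T^\ast\circ\F'\subseteq\F$.  In this case, composition with~$T$ is adjoint
  to composition with~$T^\ast$.  It determines~$T$ because~$\F$ is essential.
  The map $x\otimes f\mapsto xf$ preserves inner products and has dense range,
  so it identifies $\F\otimes_A\EL$ equivariantly with~$\E$.  The same holds
  for~$\E'$.  An adjointable operator $t\colon\F\to\F'$ is then composition
  with the morphism $t\otimes\ID$.

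  For $\F'=\F$, the map $t\mapsto t\otimes\ID$ is an injective, hence
  isometric, $\ast$-homomorphism.  It sends the rank-one operator
  $z\mapsto x\braket{y}{z}$ to $xy^\ast$.  Since $\KET{\RC}$ is dense in~$\F$,
  it maps $\Comp(\F)$ onto $\Fix(\E,\RC)$.
\end{proof}

\end{document}
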